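\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\CC}{\mathbb C}
\newcommand{\ee}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Helton--Rashidi Far--Speicher theorem]
{The Helton--Rashidi Far--Speicher theorem:
A short proof from the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Helton, Rashidi Far and Speicher
that the equation $VW+\eta(W)W=I$ in a $C^*$-algebra has a unique solution
with strictly positive real part, and that iteration finds it. The proof
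covers nonlinear analytic $\eta$ and gives the original bounds on the
solution. It uses the classical Schwarz lemma, and needs neither an
invariant metric nor a fixed point theorem. An explicit error estimate for
the iteration comes with it.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the equation
\begin{equation}\label{eq:main}
VW+\eta(W)W=I.
\end{equation}
Here $V$ and the unknown $W$ are operators with strictly positive real part,
and $\eta$ is an analytic map which preserves this property. Helton, Rashidi
Far and Speicher \cite{HRS} proved that there is exactly one such $W$. Our
aim is a simpler proof.

Let us first recall where the equation comes from; nothing in the later
proofs depends on this. The Cauchy transform $G(z)=E[(z-s)^{-1}]$ of an
operator-valued semicircular element $s$ with covariance $\eta$ satisfies
\begin{equation}\label{eq:G}
zG(z)=I+\eta(G(z))G(z)\qquad(\Im z>0),
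\end{equation}
see \cite{Voi,Spe}. Since the work of Shlyakhtenko \cite{Shl}, such elements
have been used to compute limiting spectra of band and block random
matrices. Eq.~\eqref{eq:G}, now often called the matrix Dyson equation,
usually has several roots. The substitution $W=iG(z)$, $V=-izI$ turns it
into \eqref{eq:main}, and the theorem says that the sign of the imaginary
part suffices to recognize $G(z)$ among them.

The proof in \cite{HRS} verifies the hypotheses of the Earle--Hamilton fixed
point theorem for the map $W\mapsto[V+\eta(W)]^{-1}$. We will instead make
two observations. First, this map sends a suitable \emph{norm ball} into a
smaller \emph{concentric} ball, and every orbit enters the first ball after
one step. Second, if $q<1$ is the ratio of the two radii, then by the Schwarz
lemma each iteration multiplies the \emph{diameter} of the image by at most
$q$. So the whole argument can be carried out in the operator norm.

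\section{Main Theorem}

\subsection{Setting and statement}
Let $\cA$ be a $C^*$-algebra with unit $I$, of finite or infinite dimension.
We write $\Re X=\frac12(X+X^*)$ and
$$\cA_+:=\{X\in\cA\mid \Re X\geq\ee I\text{ for some }\ee>0\}.$$
Let $\eta:\cA_+\to\cA_+$ be analytic (complex Fr\'echet differentiable) and
bounded on every bounded subset of $\cA_+$. For $V\in\cA_+$ put
$$\cF_V(X):=[V+\eta(X)]^{-1}\qquad(X\in\cA_+).$$
We will check in Prop.~\ref{prop:main} that the inverse exists. The
solutions of \eqref{eq:main} in $\cA_+$ are therefore the fixed points of
$\cF_V$.

The following is \cite[Theorem 2.1]{HRS}.

\begin{thm}\label{thm:main}
Let $V\in\cA_+$ and $a:=\Vert(\Re V)^{-1}\Vert$. Then \eqref{eq:main} has a
unique solution $W\in\cA_+$, and for every $W_0\in\cA_+$ the iterates
$W_n:=\cF_V^n(W_0)$ converge to $W$ in norm. Moreover,
$$\Vert W\Vert\leq a\qquad\text{and}\qquad\Re W\geq\frac1{m^2a}\,I,$$
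where
$m:=\Vert V\Vert+\sup\{\Vert\eta(X)\Vert\mid X\in\cA_+,\ \Vert X\Vert\leq a\}$.
\end{thm}

\subsection{Related Work}
Every earlier proof of the full statement that we know of goes through the
theorem of Earle and Hamilton \cite{EH}. So do the treatments of linear
$\eta$ in \cite[Theorem 6.8]{SpeLN} and \cite[Section 3.1]{Mai}, and the
recent version with an unbounded operator in \cite{Kar}. The standard proof
of that theorem (see \cite{Har}) constructs the
Carath\'eodory--Reiffen--Finsler metric by integrating an infinitesimal
metric along curves. One then shows that analytic maps do not increase it,
compares it with the norm, and perturbs the given map to get a strict
contraction. None of these steps occurs below. For linear $\eta$ on a
commutative algebra one can work with the hyperbolic metric of the half
plane instead; see \cite[Section 4]{AEK}.

Two of our ingredients are borrowed. The inequalities in part (1) of
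Prop.~\ref{prop:main} are standard, and are essentially those behind
\cite[Lemma 3.1]{HT} and \cite[Prop.~3.2]{HRS}. The estimate in part (3) is
a vector-valued form of the diameter version of the Schwarz lemma, due to
Landau and Toeplitz \cite{LT}; the auxiliary function we use for it appears,
in the scalar case, in \cite[Section 2]{BMMPR}. We prove both in full. What
we add is the ball in part (2), and the use of the diameter estimate on the
iterates. The latter amounts to a direct proof of the Earle--Hamilton
theorem for concentric balls, and part (2) shows that this easy case is
enough.

\section{Shrinking Diameters and Proofs}\label{sec:proof}

Besides the elementary properties of norm and order in a $C^*$-algebra, we
use only the following.

\begin{thm}[Schwarz lemma]
Let $h$ be an analytic $\cA$-valued function on the open unit disc of $\CC$,
with $h(0)=0$ and $\Vert h\Vert\leq C$. Then
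$\Vert h(\lambda)\Vert\leq C|\lambda|$ for $|\lambda|<1$.
\end{thm}

(This is the scalar lemma, applied to $\varphi\circ h$ for all linear
functionals $\varphi$ of norm one.)

By the definition of $a$ we have $\Re V\geq a^{-1}I$. We will work on the
ball
$$\cD:=\{X\in\cA\mid\Vert X-aI\Vert<a\}.$$
It is contained in $\cA_+$, since $\Re X\geq(a-\Vert X-aI\Vert)I$. As $\eta$
is bounded on $\cD$, we can fix $M>1/a$ with $\Vert V+\eta(X)\Vert\leq M$
for all $X\in\cD$. Put
$$q:=\sqrt{1-(aM)^{-2}}\in(0,1).$$

\begin{prop}\label{prop:main}
\begin{enumerate}
\item For $X\in\cA_+$ the element $K:=V+\eta(X)$ is invertible, and
$F:=K^{-1}=\cF_V(X)$ satisfies
\begin{equation}\label{eq:key}
\Vert K\Vert^{-2}I\leq F^*F\leq a\Re F.
\end{equation}
\item $\cF_V$ maps $\cA_+$ into $\cD$, and $\Vert\cF_V(X)-aI\Vert\leq qa$
for $X\in\cD$.
\item For all $n\geq0$, the norm diameter $d_n:=\diam\cF_V^n(\cD)$ is at
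most $2aq^n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\Re K\geq a^{-1}I$, we have for $t>0$
$$(I-tK)^*(I-tK)\leq(1-2t/a+t^2\Vert K\Vert^2)I.$$
Thus $\Vert I-tK\Vert<1$ for small $t>0$, and $K$ is invertible. Now
\eqref{eq:key} follows from
$$I=F^*K^*KF\leq\Vert K\Vert^2F^*F,\qquad
\Re F=F^*(\Re K)F\geq a^{-1}F^*F.$$

(2) By \eqref{eq:key},
\begin{align*}
(F-aI)^*(F-aI)&=a^2I-2a\Re F+F^*F\\
&\leq a^2I-F^*F\leq(a^2-\Vert K\Vert^{-2})I.
\end{align*}
Hence $\Vert F-aI\Vert<a$. If $X\in\cD$, then $\Vert K\Vert\leq M$, and so
$\Vert F-aI\Vert^2\leq a^2-M^{-2}=q^2a^2$.

(3) Let $X,Y\in\cD$. By (2) we can write
$$\cF_V(X)=aI+qS,\qquad\cF_V(Y)=aI+qT,\qquad
\Vert S\Vert,\Vert T\Vert\leq a.$$
For $|\lambda|<1$ both $aI+\lambda S$ and $aI+\lambda T$ lie in $\cD$. The
function
$$h(\lambda):=\cF_V^n(aI+\lambda S)-\cF_V^n(aI+\lambda T)$$
is thus bounded by $d_n$ on the unit disc. It vanishes at $0$, and it is
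analytic because $\eta$ and inversion are. By the Schwarz lemma,
$$\Vert\cF_V^{n+1}(X)-\cF_V^{n+1}(Y)\Vert=\Vert h(q)\Vert\leq qd_n.$$
So $d_{n+1}\leq qd_n$, and $d_0=2a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (2), $W_k\in\cD$ for all $k\geq1$, so $W_k\in\cF_V^n(\cD)$ for all $k>n$.
By (3), $(W_k)$ is a Cauchy sequence. Its limit $W$ satisfies
$\Vert W-aI\Vert\leq qa$ by (2). Hence $W\in\cD\subset\cA_+$, and
$\cF_V(W)=W$ by continuity.

Any fixed point in $\cA_+$ lies in $\cD$ by (2), and therefore in every
$\cF_V^n(\cD)$. By (3) there is only one. In particular, $W$ does not depend
on $W_0$.

Finally, take $X=W$ in (1), so that $F=W$. The second inequality in
\eqref{eq:key} gives $\Vert W\Vert^2\leq a\Vert W\Vert$, that is,
$\Vert W\Vert\leq a$. Then $\Vert K\Vert\leq m$, and \eqref{eq:key} gives
$a\Re W\geq m^{-2}I$.
\end{proof}

\begin{rem}\label{rem:hyp}
1) The number $a$ and the positivity of $\eta$ entered only through the
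inequality $\Re K\geq a^{-1}I$. So $a$ may be replaced by any larger number,
with $\cD$, $M$ and $q$ changed accordingly. It also suffices to assume
$\Re\eta(X)\geq0$ in place of $\eta(X)\in\cA_+$. Thus the proof applies to
every positive linear map $\eta$, whether or not $\eta(I)$ is invertible.

2) The boundedness of $\eta$ was needed only on $\cD$. It cannot be dropped
altogether: for $\eta(X)=X^{-1}$, Eq.~\eqref{eq:main} becomes $VW=0$, which
has no solution in $\cA_+$.
\end{rem}

\section{Numerical consequences}

\subsection{Speed of the iteration}
For $n\geq1$ both $W_n$ and $W$ lie in $\cF_V^{n-1}(\cD)$. So we have also
proved that, uniformly in $W_0\in\cA_+$,
\begin{equation}\label{eq:rate}
\Vert W_n-W\Vert\leq2aq^{n-1}.
\end{equation}
Consider for example \eqref{eq:G} with a positive linear $\eta\neq0$, and let
$y=\Im z$. Then $a=1/y$, and the choice $M=|z|+2\Vert\eta\Vert/y$ gives
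$$q^2=1-\frac{y^4}{(y|z|+2\Vert\eta\Vert)^2}.$$
This is not sharp near the real axis. For $\cA=\CC$, $\eta(X)=X$ and $z=iy$
it gives $q=1-y^4/8+O(y^6)$ as $y\to0$, whereas
$|\cF_V'(W)|=W^2=1-y+O(y^2)$. Earlier a priori and a posteriori error bounds
for the semicircular case can be found in \cite[Appendix B]{HMS}.

\subsection{The averaged iteration}
For computations, \cite[Section 4]{HRS} recommends iterating
$$\cG_V(X):=\tfrac12X+\tfrac12\cF_V(X),$$
and derives the convergence from the Earle--Hamilton theorem. Our argument
covers this as well.

\begin{prop}
For every $W_0\in\cA_+$, the iterates $\cG_V^n(W_0)$ converge geometrically
to the solution $W$ from Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
If $\Re W_0\geq\ee I$, then
$\Vert W_0-aI\Vert^2\leq a^2-2a\ee+\Vert W_0\Vert^2$ for every $a>0$. After
enlarging $a$ as in Remark \ref{rem:hyp}, we may thus assume $W_0\in\cD$.
Put $p:=(1+q)/2<1$. By Prop.~\ref{prop:main}(2) we have $W\in\cD$, and
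$\Vert\cG_V(X)-aI\Vert\leq pa$ for $X\in\cD$. The proof of
Prop.~\ref{prop:main}(3), with $\cG_V$ and $p$ in place of $\cF_V$ and $q$,
gives $\diam\cG_V^n(\cD)\leq2ap^n$. Since $\cG_V(W)=W$, we get
$\Vert\cG_V^n(W_0)-W\Vert\leq2ap^n$.
\end{proof}

\end{document}
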